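# Exact ADM Bounds on the Mass of a Charged, Gravitating Quantum Scalar

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Arnowitt, Deser and Misner found that a classical point charge has mass $\sqrt{\alpha/G}$, whatever its bare mass $M_0$. Mora, Tsamis and Woodard proposed a quantum version of this computation, whose 0th order term is a Klein-Gordon particle bound by its own gravitational and electric fields. Their numerical evaluation gave a small negative mass. We show that their formula vanishes identically because it lacks a surface term, and we derive nonperturbative bounds on the corrected mass $M$. An exact sum rule gives $GM^2>\alpha$ for every bound state and every bare mass, and the ADM value is precisely the infimum. For the physical charge, a state with $n$ nodes also obeys $GM^2<\alpha+(4+6n)\pi$, again for every bare mass. For monotone wave functions this upper bound holds at any charge, so their masses reduce to the ADM value as $\hbar\to0$. No bound state exists if $GM_0^2<\frac34\alpha$. The lower bound proves the numerical observation of López and Alcubierre that a charged boson star never has more charge than mass, even when its constituents do.

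## 1 Introduction

Gravitational interaction energy is negative, so it might cancel the self-energy divergences of other forces. The best evidence is the computation of Arnowitt, Deser and Misner (ADM) [1]. They found that a classical point particle of charge $e$ has the mass,

$$M_{\rm ADM}=\sqrt{\frac{\alpha}{G}}\;,\qquad \alpha\equiv\frac{e^2}{4\pi\epsilon_0}\;,\tag{1}$$

in units with $\hbar=c=1$. This is finite, nonanalytic in $G$ and independent of the bare mass $M_0$. Whether anything similar survives quantization is an old question, recently reviewed in [2].

Mora, Tsamis and Woodard (MTW) [3], building on [4], proposed a stationary phase expansion for the mass of a charged, gravitating scalar. Its 0th order term describes one Klein-Gordon particle in the potentials that it generates. MTW solved this problem numerically. Their mass formula returned small negative numbers, which they recognized as unphysical and attributed to their treatment of asymptotic states. The relation between the quantum mass and (1) was therefore left open.

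We establish that relation analytically. A "bound state" will mean any regular, static, spherically symmetric, normalized solution of the 0th order equations, and $M$ will be the mass read from its asymptotic metric. Our results are:

* The MTW formula gives exactly zero for every bound state. With the gravitational surface term restored it gives $M$.

* For every charge, bare mass and number of nodes,
$$GM^2>\alpha\;.\tag{2}$$
At each $\alpha>0$ the infimum of $M$, over bare masses and bound states, equals $M_{\rm ADM}$.

* A bound state with $n$ nodes obeys,
$$GM^2<\alpha+(4+6n)\pi\;,\tag{3}$$
if any one of the following holds: (a) $\alpha\le\frac{4\pi}3$, which includes the physical charge; (b) $M_0\ge M_{\rm ADM}$; or (c) the wave function is monotone.

* A bound state can exist only if,
$$GM_0^2\ge\tfrac34\,\alpha\;.\tag{4}$$

Restoring $\hbar$ and $c$ in (2) and (3) gives the quantum counterpart of (1),

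$$\frac{e^2}{4\pi\epsilon_0}\;<\;GM^2\;<\;\frac{e^2}{4\pi\epsilon_0}+(4+6n)\,\pi\hbar c\;.\tag{5}$$

The bare mass appears on neither side. These are exact statements about the 0th order problem, with no weak field approximation. We take the formal reduction of the functional integral to that problem from [3], and we make no claim about higher orders.

Section 2 defines the problem and reviews earlier work. Section 3 derives the identities we need and repairs the mass formula. Relations (2), (4) and (3) are proved in sections 4, 5 and 6, respectively. Section 7 shows that (2) is optimal, and section 8 discusses the results.

## 2 The ADM Computation and Its Quantum Analog

Until section 8 we set $G=1$ and abbreviate $m\equiv M_0\ge0$ and $q\equiv\sqrt\alpha>0$. The mass of a classical charged shell of radius $\delta$ obeys [1],

$$M_\delta=m+\frac{\alpha-M_\delta^2}{2\delta}\;.\tag{6}$$

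The combination $M_\delta^2-\alpha$ must vanish in the point limit, which gives (1). A quantum particle is not a point, but the same combination turns out to be the one to study.

The 0th order fields of [3] take the form,

$$\phi=e^{-iEt}F(r)\;,\quad A_\mu dx^\mu=-\Phi(r)dt\;,\quad ds^2=-B(r)dt^2+A(r)dr^2+r^2d\Omega^2\;.\tag{7}$$

We define the shifted potential, the enclosed mass and the enclosed probability,

$$W\equiv E+e\Phi\;,\qquad \mathcal M\equiv\frac r2\Bigl(1-\frac1A\Bigr)\;,\qquad N\equiv8\pi\int_0^r\!dr\,r^2\sqrt{\frac AB}\,WF^2\;.$$

The action used by MTW is then,

$$\frac S{\Delta t}=\int_0^\infty\!dr\,\sqrt{AB}\,\Biggl\{\mathcal M'+\frac{r^2W'^2}{2\alpha AB}+4\pi r^2\Bigl[\frac{W^2F^2}B-\frac{F'^2}A-m^2F^2\Bigr]\Biggr\}\;.\tag{8}$$

Its field equations, with Gauss's law integrated from the origin, are,

$$\Bigl(r^2\sqrt{\tfrac BA}\,F'\Bigr)'+r^2\sqrt{AB}\,\Bigl(\frac{W^2}B-m^2\Bigr)F=0\;,\tag{9}$$

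$$W'=\frac{\alpha\sqrt{AB}\,N}{r^2}\;,\tag{10}$$

$$\mathcal M'=\frac{\alpha N^2}{2r^2}+4\pi r^2\Bigl[\frac{W^2F^2}B+\frac{F'^2}A+m^2F^2\Bigr]\;,\tag{11}$$

$$\frac{rB'}{AB}-\frac{2\mathcal M}r=-\frac{\alpha N^2}{r^2}+8\pi r^2\Bigl[\frac{W^2F^2}B+\frac{F'^2}A-m^2F^2\Bigr]\;.\tag{12}$$

A *bound state* is a real solution of (9-12) on $0\le r<\infty$ which is:

* *Regular:* $F$ and $\Phi$ are $C^2$ with $F'(0)=\Phi'(0)=0$, while $A$ and $B$ are positive and $C^1$, with $A=1+O(r^2)$ at the origin;
* *Asymptotically flat:* $B\to1$, $\Phi\to0$ and $\mathcal M\to M<\infty$ at infinity; and
* *Normalized:* $N(\infty)=1$.

We allow $F$ to change sign, and we assume no decay rate for it.

The same equations describe charged boson stars [5], which generalize the neutral solutions of [6,7]. Existence in the neutral case was proved in [8]. Rescaling lengths converts a star with particle number $\mathcal N$ into a normalized solution with $\alpha\to\alpha\mathcal N$, $m^2\to m^2\mathcal N$ and $M^2\to M^2/\mathcal N$. Our results therefore apply to these stars as well. In particular (2) reads $M>q\mathcal N$.

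Newtonian reasoning suggests that bound states require $m>q$, and this was reported in [3,5]. Later numerical work found "supercritical" solutions with $m<q$ [9,10,11]. The nodeless ones extend down to $m\approx0.956\,q$ [10,11]. López and Alcubierre observed that all their solutions nevertheless have more mass than charge [10].

For $m\ge q$ the inequality $M\ge q$ follows from the theorem of Gibbons and Hull [12], which requires the matter energy density to dominate the charge density. In terms of the local frequency $w=W/\sqrt B$ that requirement is $w^2+m^2\ge2qw$. When $m<q$ it fails near $w=m$, and we will see that every bound state has such a region. We know of no earlier proof of (2) for supercritical states, nor of (3) or (4).

## 3 The 0th Order Term

This section develops the tools used in the rest of the paper. We first rewrite the field equations, then determine the behavior at infinity, and finally evaluate the action.

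### 3.1 Field Equations

Equation (9) is linear in $F$, so $F(0)\neq0$ and all zeros of $F$ are simple. Equation (10) is linear in $W$, and shows that $W$ keeps the sign of $W(0)$. Normalization makes this sign positive. Hence $N>0$ for $r>0$, and $W$ increases strictly to $E>0$. Equation (11) gives $A\ge1$, $A=1+O(1/r)$ at infinity, and,

$$\int_0^\infty\!dr\,r^2\,(F^2+F'^2)<\infty\;.\tag{13}$$

It follows that $rF\to0$.

We introduce the isotropic radius $\rho$ and its logarithm,

$$\rho\equiv r\exp\Bigl[-\int_r^\infty\frac{dr}r\bigl(\sqrt A-1\bigr)\Bigr]\;,\qquad\tau\equiv\ln\rho\;.\tag{14}$$

The ratio $\rho/r$ increases to one. A dot will denote $d/d\tau=rA^{-1/2}\,d/dr$. Our variables are,

$$\begin{gathered}V\equiv\sqrt B\;,\quad R\equiv rV\;,\quad w\equiv\frac WV\;,\quad f\equiv\sqrt{16\pi}\,F\;,\quad\Lambda\equiv r^2(w^2-m^2)\;,\\ a\equiv\frac{\dot r}r=\frac1{\sqrt A}\;,\quad b\equiv\frac{\dot V}V\;,\quad c\equiv\frac{qN}r\;,\quad X\equiv\frac{\dot R}R=a+b\;.\end{gathered}\tag{15}$$

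Equations (9-12) are equivalent to,

$$\ddot f+X\dot f+\Lambda f=0\;,\tag{16}$$

$$\dot W=qVc\;,\qquad\dot N=\tfrac12r^3wf^2\;,\tag{17}$$

$$a^2+2ab+c^2-1=\Pi\equiv\tfrac12\bigl(\dot f^2+\Lambda f^2\bigr)\;,\tag{18}$$

$$\dot a=ab-\tfrac12\bigl(\dot f^2+r^2w^2f^2\bigr)\;.\tag{19}$$

From (16) and (17) alone one finds,

$$\dot c=-ac+\tfrac12qr^2wf^2\;,\quad\dot w=qc-bw\;,\quad\dot\Pi=-X\dot f^2+(a\Lambda+r^2w\dot w)f^2\;.\tag{20}$$

The derivative of (18) is $2X\dot a+2a\dot b+2c\dot c=\dot\Pi$. Inserting (19-20) and dividing by $2a$ gives,

$$\dot b=-Xb+c^2+\tfrac12(\Lambda+r^2w^2)f^2\;.\tag{21}$$

Now add (19) to (21), and use (18) in the form $X^2-1=b^2-c^2+\Pi$,

$$\dot X=1-X^2+\Lambda f^2\;.\tag{22}$$

The charge and the bare mass enter (16) and (22) only through the single function $\Lambda$. Section 4 rests on this fact.

The quantity $Rb$ is the enclosed Komar mass. Subtracting $WN$ from it, and using (17) and (21), gives,

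$$J\equiv Rb-WN\;,\qquad\dot J=\tfrac12R\Lambda f^2=W\Bigl(1-\frac{m^2}{w^2}\Bigr)\dot N\;.\tag{23}$$

Because $J$ vanishes at the origin and $W$ increases, we have $J\le WN$. Equation (16) supplies a second form,

$$J=\frac12\int_{-\infty}^\tau\!d\tau\,R\dot f^2-\frac12Rf\dot f\;.\tag{24}$$

### 3.2 Behavior at Infinity

Relations (13) and (23) show that $J$ has a limit $J_\infty$. Multiplying (18) by $r$ then gives $r\Pi\to2(J_\infty+E-M)$. This limit must vanish because $\int dr\,|\Pi|<\infty$. Thus $Rb\to M$, and both $V'$ and $W'$ are $O(r^{-2})$. By (24) the quantity $Rf\dot f$ has a limit, which is zero because $Rf\dot f$ is integrable in $r$. Hence,

$$M-E=J_\infty=8\pi\int_0^\infty\!dr\,r^2\sqrt{\tfrac BA}\,F'^2>0\;.\tag{25}$$

Identities of this type are familiar for neutral stars [7].

Next we show that $E\le m$, by the standard argument against embedded eigenvalues. Put $\chi\equiv rF$ and $dz\equiv dr/(aV)$. Then (9), (18) and (19) give,

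$$\chi_{zz}=(D+\mathcal U)\chi\;,\quad D\equiv m^2V^2-W^2\;,\quad\mathcal U\equiv\frac{r_{zz}}r=V^2\Bigl[\frac{1-a^2-c^2}{r^2}-\frac{m^2f^2}2\Bigr]\;.\tag{26}$$

Here $D\to m^2-E^2$ with $D'=O(r^{-2})$, while $\mathcal U$ is integrable and tends to zero. Suppose that $E>m$. Then $\chi_z^2-D\chi^2$ is positive at large $z$, and its logarithmic derivative is $O(|D_z|+|\mathcal U|)$. It therefore has a positive limit, contradicting (13).

Since (23) gives $J_\infty\le\int W\,dN<E$, we conclude,

$$0<E<M<2E\le2m\;.\tag{27}$$

The last fact we need is the falloff of $X-1$. Note first that $\int dr\,r^3|D|F^2<\infty$. For $E=m$ this follows from $D=O(1/r)$ and (13). For $E<m$ we have $(\chi^2)_{zz}\ge(m^2-E^2)\chi^2$ at large $z$, so $\chi$ decays exponentially by the maximum principle.

Now let $P\equiv R^2\Pi$. Using $R^2\Lambda=-r^4D$ and (16) gives,

$$\dot P=-\tfrac12f^2\,\frac{d(r^4D)}{d\tau}\;,\qquad\frac d{d\tau}\bigl(R^2f\dot f\bigr)=2P+2r^4Df^2+XR^2f\dot f\;.\tag{28}$$

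The first relation shows that $P$ has a limit, because $(r^4D)'=4r^3D+O(r^2)$. In the second, both $r^4Df^2$ and $R^2f\dot f$ are integrable in $\tau$, and $X\to1$. A nonzero limit for $P$ would make $R^2f\dot f$ diverge, contradicting its integrability. So $P\to0$.

Equation (18) says $R^2(X^2-1)=(Rb)^2-\alpha N^2V^2+P$. Therefore,

$$\lim_{r\to\infty}r^2(X-1)=\tfrac12\,(M^2-\alpha)\;.\tag{29}$$

### 3.3 The Missing Surface Term

MTW compute the 0th order mass as $E-S/\Delta t$. Substituting (11) into (8), and then using (10), turns the integrand into a total derivative,

$$\frac S{\Delta t}=\int_0^\infty\!dr\,\bigl[W'N+WN'\bigr]=E\;.\tag{30}$$

Their formula thus vanishes for every bound state. The small negative masses in Table 1 of [3] are numerical approximations to zero.

The cause is the first term of (8). Its variation leaves the boundary contribution $\delta\mathcal M(\infty)$, so (8) is not stationary under variations which change the $1/r$ tail of the metric. The remedy is that of Regge and Teitelboim [13], which here amounts to using $S_{\rm tot}\equiv S-\mathcal M(\infty)\Delta t$. The field equations are unchanged, and,

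$$M_{\rm 0th}=E-\frac{S_{\rm tot}}{\Delta t}=M\;.\tag{31}$$

The 0th order mass now agrees with the asymptotic metric, with no change in the asymptotic states. By (25) it is strictly larger than the eigenvalue $E$.

## 4 A Sum Rule for the Mass

The goal of this section is to write $M^2-\alpha$ as the integral of a positive quantity. We do so first for the MTW model and then for more general scalar matter.

### 4.1 The Lower Bound

The function $\Lambda$ has no definite sign, but it cancels from the derivative of $X+f\dot f$. One further term makes the remainder positive. Define,

$$\gamma\equiv\exp\bigl(-\tfrac12f^2\bigr)\;,\qquad Z\equiv X+f\dot f-\gamma\;.\tag{32}$$

Equations (16) and (22) give,

$$\dot Z=1-X^2+\dot f^2+(\gamma-X)f\dot f\;.$$

Adding $(X+\gamma)Z=X^2-\gamma^2+(X+\gamma)f\dot f$ removes $X$ from the right hand side,

$$\dot Z+(X+\gamma)Z=\bigl(\dot f+\gamma f\bigr)^2+1-(1+f^2)\exp(-f^2)\;.\tag{33}$$

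This is nonnegative for any field strength, because $1+f^2\le\exp(f^2)$. It is positive wherever $f\ne0$.

An integrating factor for (33) is,

$$\nu\equiv R\rho\,\exp\Bigl[\int_\tau^\infty\!d\tau\,(1-\gamma)\Bigr]\;.$$

The integral converges because $0\le1-\gamma\le\frac12f^2$. At the origin $Z$ is bounded and $\dot\nu/\nu=X+\gamma$ has a positive limit, so $\nu Z\to0$.

At infinity $\nu/r^2\to1$. By (13) the function $r^2(|f\dot f|+f^2)$ is integrable in $\tau$, so it tends to zero along some sequence of radii going to infinity. Along that sequence (29) gives $\nu Z\to\frac12(M^2-\alpha)$. Integrating (33) therefore yields the sum rule,

$$M^2=\alpha+2\int_{-\infty}^\infty\!d\tau\,\nu\,\Bigl[\bigl(\dot f+\gamma f\bigr)^2+1-(1+f^2)\exp(-f^2)\Bigr]\;.\tag{34}$$

Since $M>0$ and $f(0)\neq0$, this proves $M>q$, which is (2).

One consequence is that every state with $m\le q$ has $M>m$. It weighs more than its bare constituent, as was also seen numerically in [10,11].

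For weak fields the excess in (34) reduces to $32\pi\int dr\,r\,[(rF)']^2$. This flat space positivity is the one behind the ionization bounds of Benguria and Lieb [14], and it is closely related to the weighted virial estimate of Lenzmann and Lewin [15]. The choice (32) extends it to arbitrarily strong gravity.

### 4.2 More General Matter

Consider several scalars $\phi_i=e^{-iE_it}F_i(r)$ with arbitrary charges and a smooth potential $U(F)=O(|F|^2)$. Assume the solution is regular and asymptotically flat, and that the $F_i$ and $F_i'$ decay exponentially.

Equation (22) is the sum of the radial and angular Einstein equations, from which the Maxwell stresses cancel. It and (16) become,

$$\dot X=1-X^2+r^2\sum_iw_i^2f_i^2-16\pi r^2U\;,\qquad\ddot f_i+X\dot f_i+r^2w_i^2f_i=\sqrt{4\pi}\,r^2\frac{\partial U}{\partial F_i}\;.$$

Treat $f$ as a vector in (32). The same algebra gives (33), with one more term on the right,

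$$8\pi r^2\Bigl[\sum_iF_i\frac{\partial U}{\partial F_i}-2U\Bigr]\;.\tag{35}$$

The limit (29) follows directly from the radial Einstein equation, with $\alpha$ replaced by the square of the total Gaussian charge $Q$. Hence every nontrivial solution has $M^2>Q^2$ provided that (35) is nonnegative.

This covers arbitrary masses and the repulsive quartic coupling which MTW omitted. Some condition on $U$ is to be expected, because solitons with more charge than mass are found numerically for attractive potentials [11].

## 5 The Smallest Bare Mass

In the classical computation the bare mass may vanish. This section shows that the quantum particle requires (4).

We know $m>0$ from (27), so we can define,

$$k\equiv\frac\alpha{m^2}\;,\qquad v\equiv\frac\alpha{w^2}\;,\qquad y\equiv\frac J{WN}\;,\qquad\sigma\equiv\ln W\;.\tag{36}$$

Then $\dot\sigma=qc/w>0$ and $b=(1+y)wc/q$. Equations (20) and (23) become,

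$$\dot v=2(1+y-v)\,\dot\sigma\;,\qquad\dot y=\Sigma-y\,\dot\sigma\;,\qquad\Sigma\equiv\Bigl(1-\frac vk-y\Bigr)\frac{\dot N}N\;.\tag{37}$$

We will use three facts:

* By (23), $y<1$ everywhere, and $v=k(1-y)$ at the origin.
* Since $J_\infty>0$, there is a radius $r_0$ at which $w>m$, that is, $v(r_0)<k$.
* Since $E\le m$, we have $v(\infty)\ge k$.

Suppose that $k>\frac43$. We will find a constant $v_1<k$ such that $\dot v<0$ whenever $v>v_1$. Then $v\le\max\{v_1,v(r_0)\}<k$ for all $r>r_0$, contradicting the third fact.

If $k>2$ we can take $v_1=2$, because $y<1$.

If $\frac43<k\le2$, define $\Theta\equiv v-(1-y)(1+3y)$. From (37),

$$\dot\Theta=-2\Theta\,\dot\sigma+2(3y-1)\Sigma\;.\tag{38}$$

Consider the region in which both $y>\frac13$ and $\Theta>0$. There $v>2(1-y)\ge k(1-y)$, so $\Sigma\le0$, and hence $\dot y<0$ and $\dot\Theta<0$. Both $y$ and $\Theta$ thus increase as one moves inward. A solution which is in this region at some radius must therefore also be in it at the origin. That is impossible, since $v=k(1-y)$ there.

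Now $(1-y)(1+3y)\le\frac43$, so $v>\frac43$ implies $\Theta>0$. This forces $y\le\frac13$, and (37) gives $\dot v<0$. We can take $v_1=\frac43$, which completes the proof of (4).

## 6 An Upper Bound Independent of the Bare Mass

This section proves (3). We express $M^2-\alpha$ as an average which is bounded by a length times a local wave number, and then bound that product by counting nodes.

If $m<q$ and $\alpha\le\frac{4\pi}3$, relation (27) already gives $M^2<4\alpha\le\alpha+4\pi$. Two cases remain: $m\ge q$, and $m<q$ with $F$ monotone.

### 6.1 A Single Potential Well

We claim that in both cases,

$$\dot w<0\quad\text{at every }r>0\text{ for which }w>m\;.\tag{39}$$

First let $m\ge q$, and put $Y\equiv r(1-a-c)$. Equations (17-19) give a spherical form of the Gibbons-Hull inequality [12],

$$\dot Y+\tfrac12(1-a+c)\,Y=\frac r4\Bigl[\dot f^2+r^2(w^2+m^2-2qw)f^2\Bigr]\ge0\;.$$

So $Y$ cannot decrease where it is negative. It vanishes at the origin, hence $Y\ge0$ and $a+c\le1$. Where $w>m$ we have $\Pi>0$, and (18) gives $a^2+2ab+c^2>1\ge(a+c)^2$. Thus $b>c$, and $\dot w=qc-bw<0$ because $w>q$.

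Now let $m<q$, so that $k>1$, and let $F$ be monotone. Then $f\dot f\le0$, and (24) gives $y\ge0$. If (39) failed at $r_1$, we would have $1\le1+y\le v<k$ there. Choose $v_*$ such that,

$$\max\Bigl\{v(r_1),\,2-\frac1k\Bigr\}<v_*<k\;.$$

For $r\ge r_1$, equations (37) imply in turn:

* $v\ge1$, because $\dot v\ge-2(v-1)\dot\sigma$;
* $y<v_*-1$, because at $y=v_*-1>1-1/k$ we would have $\Sigma\le0$ and $\dot y<0$; and
* $v<v_*$, because at $v=v_*$ we would have $\dot v<0$.

This contradicts $v(\infty)\ge k$, and (39) follows.

The set on which $w>m$ is therefore an interval starting at the origin, and $w$ decreases on it. By (23), $J$ increases on this interval and is nonincreasing beyond it. Since $J_\infty>0$,

$$0\le J\le WN\;,\qquad b\ge0\;.\tag{40}$$

### 6.2 Comparison with Flat Space

Equations (22) and (23) combine to give,

$$\frac d{d\tau}\bigl[R\rho\,(X-1)\bigr]=2\rho\dot J\;.\tag{41}$$

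Integrating by parts and using $J\ge0$ shows that $R(X-1)\le2J$.

Define the length $\ell\equiv\rho V$ and the ratio $L\equiv\ell/r$, which tends to one at infinity. Since $Rb=J+WN$,

$$\dot L=L\bigl[2b-(X-1)\bigr]\ge\frac{2LWN}R=\frac2r\cdot\frac\rho r\,WN\;.$$

Because $a\le1$, this implies $L'\ge2(\rho/r)WN/r^2$. The product $(\rho/r)WN$ increases with $r$, so integration out to infinity gives,

$$1-L\ge\frac2r\cdot\frac\rho r\,WN\ge\frac{L\,(J+WN)}R=Lb\;.\tag{42}$$

Let $s$ be the proper distance from the origin, so that $ds=r\,d\tau$. Equation (16) reads,

$$F_{ss}+hF_s+\kappa^2F=0\;,\qquad h\equiv\frac{2a+b}r\;,\qquad\kappa^2\equiv w^2-m^2\;.\tag{43}$$

Inequality (42) controls the geometry in this equation,

$$\ell_s=L(1+b)\le1\;,\qquad0<h\le\frac2\ell\;.\tag{44}$$

### 6.3 Counting Nodes

Fix a point $s_0>0$ at which $w>m$, and denote the values there by $\ell_0$ and $\kappa_0>0$. By (44), $\ell_0\le s_0$. On the interval $I\equiv[s_0-\ell_0,s_0]$ we have $\kappa\ge\kappa_0$ by (39).

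Take any $s_1\in I$ and write $\xi\equiv s-s_1$. For $s_1<s\le s_0$, (44) gives $\ell\ge\xi$, and so $h\le2/\xi$. The next two statements hold whenever the intervals they mention lie in $I$.

* *If $F(s_1)>0$ and $F_s(s_1)\le0$, then $F$ has a zero with $0<\xi\le\pi/\kappa_0$.* Otherwise $F>0$ on this range, and (43) keeps $F_s\le0$. Then,
$$(\xi F)_{ss}+\kappa_0^2\,\xi F=\xi\Bigl[\Bigl(\frac2\xi-h\Bigr)F_s+(\kappa_0^2-\kappa^2)F\Bigr]\le0\;.$$
But the integral of the left side against $\sin(\kappa_0\xi)$ is $\pi F(s_1+\pi/\kappa_0)>0$.

* *If $F(s_1)\ge0$ and $F_s(s_1)>0$, then $F_s$ has a zero with $0<\xi\le\pi/(2\kappa_0)$.* Otherwise $F_{ss}+\kappa_0^2F\le0$ on this range. But its integral against $\sin(\kappa_0\xi)$ is $F_s\bigl(s_1+\frac\pi{2\kappa_0}\bigr)+\kappa_0F(s_1)>0$.

The same statements apply to $-F$. Together they show that every interval $(s_1,s_1+\frac{3\pi}{2\kappa_0}]$ inside $I$ contains a node.

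Before the first node (43) gives $FF_s\le0$. So if $\kappa_0\ell_0\ge\pi$, the first node occurs no later than $s_0-\ell_0+\pi/\kappa_0$. If $\kappa_0\ell_0\ge\pi+\frac32\pi n$ there would then be at least $n+1$ nodes. A state with $n$ nodes must therefore obey,

$$\kappa\ell<\pi\bigl(1+\tfrac32n\bigr)\qquad\text{wherever }w>m\;.\tag{45}$$

Finally we integrate (41), using (23), (29) and $\kappa<w$,

$$M^2-\alpha=4\int\!dN\,\ell\,\frac{w^2-m^2}w\;\le\;4\int_{w>m}\!dN\,\kappa\ell\;<\;(4+6n)\pi\;.\tag{46}$$

This is (3).

## 7 Approaching the ADM Value

It remains to show that (2) is optimal at each fixed $\alpha$. We do this by constructing bound states with $m^2=\alpha+\varepsilon$ for small $\varepsilon>0$. The method is continuation from the Newtonian solution, as used for Dirac fields by Stuart [16] and Rota Nodari [17].

We need two published facts about the Choquard equation on $\mathbb R^3$,

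$$-\nabla^2u+\lambda u=4\alpha\bigl(|x|^{-1}*u^2\bigr)u\;,\qquad\lambda>0\;.\tag{47}$$

* It has a unique positive radial $H^1$ solution $u_\lambda(x)=\lambda u_1(\sqrt\lambda\,x)$, which is smooth and decays exponentially [18,19].
* Its linearization about $u_\lambda$ has no nonzero radial $L^2$ null vector ([19], Theorem 4).

### 7.1 Rescaled Equations

Set $H\equiv R/\rho$ and rescale,

$$\rho=\frac x\varepsilon\;,\qquad F=\varepsilon^{3/2}u\;,\qquad D=\varepsilon^2p\;,\qquad J=\varepsilon^2j\;.$$

The unknowns are $(u,p,V,H)$. In terms of them we define $W\equiv\sqrt{m^2V^2-\varepsilon^2p}$, $\mu\equiv H^3V^{-4}u^2$ and,

$$N=8\pi\!\int_0^x\!dx\,x^2W\mu\;,\quad j=-8\pi\!\int_0^x\!dx\,x^2p\mu\;,\quad\eta=-\frac{16\pi}{x^3}\!\int_0^x\!dx\,x^3p\mu\;.$$

We seek a solution of the system,

$$\begin{aligned}H&=1-\varepsilon^3\int_x^\infty\!dx\,\eta\;,\\ V&=\exp\Bigl[-\varepsilon\int_x^\infty\!dx\,\frac{WN+\varepsilon^2j}{x^2H}\Bigr]\;,\\ p&=\lambda-2\int_x^\infty\!dx\,\frac{V^2\,(WN+\varepsilon m^2j)}{x^2H}\;,\\ u&=(-\nabla^2+\lambda)^{-1}\Bigl[\Bigl(\lambda-\frac{H^2p}{V^4}\Bigr)u+\frac{\varepsilon^3\eta}H\,u_x\Bigr]\;.\end{aligned}\tag{48}$$

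This system implies the field equations, with $r\equiv\rho H/V$ and $a\equiv\dot r/r$. The first line gives (41), and hence (22). The second gives $Rb=J+WN$. The second and third together give $W_x=\varepsilon\alpha V^2N/(x^2H)$, so (17) holds, and then (23) gives (21). The last line is (16).

It remains to check the constraint. Equations (20-22) show that $C\equiv X^2-1-b^2+c^2-\Pi$ obeys $\dot C=-2XC$. So $R^2C$ is constant, and it vanishes at the origin. This gives (18), and (19) follows from (18), (21) and (22).

### 7.2 Solution near Threshold

Take $p$, $V$ and $H$ in the space of bounded continuous functions. Take $u$ in the space of radial $C^1$ functions on $\mathbb R^3$ with norm $\sup\,(1+x)^4(|u|+|u_x|)$. Then $N$ and $j$ are $O(\min\{x^3,1\})$, and $\eta$ is $O(\min\{x,x^{-3}\})$, so all the integrals converge. The Yukawa kernel and its gradient are integrable against any polynomial weight. Hence the right side of (48) is a $C^1$ map of the unknowns and of $(\varepsilon,\lambda)$, for $V$ and $H$ near one, $|\varepsilon|$ small and $\lambda>0$.

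At $\varepsilon=0$ the system gives $H=V=1$, $W=q$ and $p=\lambda-4\alpha\,|x|^{-1}*u^2$. The last line is then (47), which $u_\lambda$ solves.

The linearized system at this solution is triangular. After eliminating $\delta H$, $\delta V$ and $\delta p$, one is left with the operator $1-T$, where,

$$T\,\delta u\equiv4\alpha\,(-\nabla^2+\lambda)^{-1}\Bigl[\bigl(|x|^{-1}*u_\lambda^2\bigr)\delta u+2u_\lambda\bigl(|x|^{-1}*(u_\lambda\delta u)\bigr)\Bigr]\;.$$

The operator $T$ gains one power of decay and produces Hölder continuous gradients, so it is compact by the Arzelà-Ascoli theorem. A null vector of $1-T$ would be a radial $L^2$ null vector of the linearization of (47), and there is none. Thus $1-T$ is invertible, and the implicit function theorem solves (48) for small $\varepsilon$, with $C^1$ dependence on $(\varepsilon,\lambda)$.

At $\varepsilon=0$ the norm $N(\infty)=2q\int d^3x\,u_\lambda^2$ is proportional to $\sqrt\lambda$. It equals one at some $\lambda_0$, with nonzero derivative. We can therefore maintain $N(\infty)=1$ by choosing $\lambda=\lambda_0+O(\varepsilon)$.

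The integral equations give the required regularity at the origin. They also give $a=1+xH_x/H-xV_x/V=1+O(\varepsilon)$ uniformly, so $r$ is a good coordinate. The mass is the limit of $r(1-a)$, which is finite. We have obtained a bound state with,

$$M=E+J_\infty=\sqrt{\alpha+\varepsilon-\varepsilon^2\lambda}+\varepsilon^2j(\infty)\qquad\Longrightarrow\qquad M^2=\alpha+\varepsilon+O(\varepsilon^2)\;.\tag{49}$$

Letting $\varepsilon\to0$ shows that $M_{\rm ADM}$ is the infimum of the bound state masses. By (34) it is never attained.

## 8 Epilogue

The 0th order term of the MTW expansion does realize a quantum version of the ADM mechanism. Once the surface term is included, it equals the mass in the asymptotic metric. That mass always exceeds $\sqrt{\alpha/G}$, by an amount given exactly by the sum rule (34), and it can come arbitrarily close. For the physical charge and a given number of nodes, it also has a ceiling which no choice of bare mass can raise.

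Relation (5) determines the classical limit. Consider any family of monotone bound states with $e$ and $G$ fixed and $\hbar\to0$. Their masses tend to the ADM value, however the bare mass is varied along the way. The same is true of excited states with $M_0\ge M_{\rm ADM}$, provided that $n\hbar\to0$.

One feature of the classical computation does not survive. The ADM particle can have zero bare mass, whereas a quantum bound state requires $M_0\ge\frac{\sqrt3}2M_{\rm ADM}$. At this order the mass cannot arise from self-interaction alone.

Several questions remain open:

* We do not claim that the constants in (3) and (4) are optimal. The factor $\sqrt3/2\approx0.866$ holds for any number of nodes, and should be compared with the numerical threshold of about $0.956$ for nodeless states [11].
* We have not proved (3) for non-monotone states which have both $\alpha>\frac{4\pi}3$ and $\frac34\alpha\le GM_0^2<\alpha$. For those, (2) and (27) give $M_{\rm ADM}<M<2M_{\rm ADM}$.
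* Our arguments assume spherical symmetry and, like [3], omit vacuum polarization. Whether the higher orders of the expansion are finite is unknown.
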